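\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exponential sums in arbitrary families]
{$p$-adic variation of $L$ functions of one variable exponential sums
in arbitrary families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11,14}

\begin{abstract}
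Let $p$ be an odd prime not dividing $d$, and let $Z$ be any irreducible
family of polynomials of degree $d$ over $\overline\F_p$. We bound from
above the generic Newton polygon of the $L$ functions of their
exponential sums. The bound depends only on the degrees of the
polynomials tangent to $Z$, and $p$ need not be large in terms of $d$.

If $Z$ has codimension $c$, its generic Newton polygon is within
$2d/p+2c^2/d$ of the Hodge polygon. So for $p\geq 8/\epsilon^2$ and every
$d$, all slopes are within $\epsilon$ of the Hodge slopes outside a
subvariety of codimension at least $\epsilon d/3$.

For every $f$, the generic Newton polygon of the pencil $f(x)+ax$ exceeds
the Hodge polygon at $n$ by at most $\frac{(d-1)n(d-1-n)}{d(p-1)}$. This
is sharp, and $d=o(p)$ is the optimal range in which the generic slopes
of every such pencil become equidistributed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

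Throughout, $p$ is an odd prime, $k=\overline\F_p$, and $d\geq3$ is prime
to $p$. Put $N=d-1$ and identify $\A^N$ over $k$ with the space of
polynomials $f=x^d+a_Nx^N+\cdots+a_1x$. Fix a primitive $p$-th root of
unity $\zeta_p$. When $f$ has coefficients in $\F_q$, set
$$
S_\ell(f):=\sum_{x\in\F_{q^\ell}}\zeta_p^{\Tr_{\F_{q^\ell}/\F_p}f(x)},
\qquad
L(f;T):=\exp\Bigl(\sum_{\ell\geq1}S_\ell(f)\frac{T^\ell}{\ell}\Bigr).
$$
By Weil's theorem $L(f;T)$ is a polynomial of degree $N$ whose reciprocal
roots have absolute value $\sqrt q$. Their valuations, normalized by
$\ord_qq=1$, are the {\em slopes} $\lambda_1\leq\cdots\leq\lambda_N$ of
$f$. They satisfy $\lambda_n+\lambda_{d-n}=1$. They do not change when we
enlarge $\F_q$, rescale $x$ or add a constant to $f$, so our
normalization of $f$ loses nothing. We regard the {\em Newton polygon}
and the {\em Hodge polygon} as the functions
$$
\NP(f)(n):=\lambda_1+\cdots+\lambda_n,\qquad
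\HP(n):=\frac{n(n+1)}{2d}\qquad(0\leq n\leq N).
$$
One always has $\NP(f)\geq\HP$. On an irreducible closed subvariety
$Z\subseteq\A^N$ there is a lowest Newton polygon, attained on a dense
open subset. It is the {\em generic Newton polygon} $\GNP(Z)$.

Katz \cite[Section 5.1]{Katz:S} asked how Newton polygons of exponential
sums vary with $p$. Zhu \cite{Zhu:1,Zhu:2} proved Wan's conjecture that
for fixed $d$ the Newton polygon of a general polynomial tends to $\HP$
as $p\to\infty$, and proved the same for $x^d+ax$ with $a\neq0$. Two
questions remain. How large can the set of polynomials with Newton
polygon far from $\HP$ be? And how large must $p$ be in terms of $d$? We
address both by an inequality valid for every $Z$, Theorem \ref{T:main}.
Its main consequences are the following.

\begin{theorem}\label{T:1}
Let $1\leq n\leq d-1$.

a) If $Z\subseteq\A^N$ is any irreducible closed subvariety, of
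codimension $c$, then
$$
\GNP(Z)(n)-\HP(n)\leq\frac{2d}{p}+\frac{2c^2}{d}.
$$

b) For every $f\in\A^N(k)$, the pencil $Z=\{f(x)+ax\}$ satisfies
$$
\GNP(Z)(n)-\HP(n)\leq\frac{(d-1)\,n\,(d-1-n)}{d\,(p-1)}.
$$
Equality holds for all $n$ if $f=x^d$, $p\equiv-1\bmod d$ and
$p\geq2d-1$.

c) For each integer $h\geq1$ there is a set $S\subseteq\{1,\ldots,N\}$ of
at most $h\lceil d^{1/h}\rceil\lceil\log_2p\rceil$ exponents such that,
for every $f\in\A^N(k)$, the family $Z=\{f+\sum_{e\in S}t_ex^e\}$
satisfies
$$
\GNP(Z)(n)-\HP(n)\leq\frac{hd}{p-1}.
$$
\end{theorem}

The polygons have height $(d-1)/2$, and a distance $o(d)$ between them
means that the slopes become equidistributed in $[0,1]$ (Lemma
\ref{L:slopes}). By a) this happens on every subvariety of codimension
$o(d)$ as $p\to\infty$, however fast $d$ grows. By b) it happens for an
arbitrary polynomial after a generic change of one coefficient, provided
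$d=o(p)$. By c) a generic change of about $d^{1/h}$ coefficients suffices
with no restriction on $d$.

\begin{remark}
For $Z=\A^N$ and $p\geq3d$ the generic polygon was computed exactly by
Blache and F\'erard \cite{BF}. They also give the Hasse polynomial whose
zero set is the locus where it is not attained. The pencil $x^d+ax$ is
treated in \cite[Section 6]{Zhu:1} and \cite{Yang}, and other families
spanned by monomials are treated in \cite{Zhu:A} for large $p$. For first
slopes see \cite{SZ,Blache}, and for several variables see
\cite{Wan,Ren}. These works study explicit families, through their
leading $p$-adic terms. We know of no earlier upper bound for the whole
polygon that applies to an arbitrary subvariety, or to the pencil through
an arbitrary polynomial uniformly in $d$.
\end{remark}

Let $X_f$ be the smooth projective model of $y^p-y=f(x)$. The slopes of
its Jacobian are $\lambda_1,\ldots,\lambda_N$, each repeated $p-1$ times.
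So Theorem \ref{T:1} bounds the Newton strata of Artin--Schreier curves
of $p$-rank zero in every genus.

\begin{corollary}\label{C:1}
Let $\epsilon>0$ and $p\geq8/\epsilon^2$. For every $d$ there is a closed
subset $Y\subseteq\A^N$, all of whose components have codimension at
least $\epsilon d/3$, such that for $f\notin Y$ the slopes of $X_f$
satisfy $|\lambda_n-n/d|\leq\epsilon$ for all $n$.
\end{corollary}

\begin{remark}
a) An exceptional set is necessary. The curves $y^p-y=xR(x)$ with $R$
additive are supersingular \cite{GV}, and so is $y^p-y=x^d$ when
$p\equiv-1\bmod d$.

b) Our results concern the generic member of a family. They do not
determine the polygon of a single given polynomial. They also say little
about a family all of whose tangent polynomials have degree close to $d$.
We do not claim that the term $c^2/d$ is optimal.
\end{remark}

The proof computes no Hasse polynomial. The rows of a high iterate of the
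Frobenius matrix nearly solve Dwork's deformation equation along $Z$.
Differentiation does not lower $p$-adic valuations, so this equation
restricts which maximal minor can be the largest after the columns are
rescaled. Varying the scale bounds the loss in one Frobenius step. The
step that uses the differential equation is modeled on the Wronskian
estimates of Dwork and Robba \cite{DR} and on the order sequences of
St\"ohr and Voloch \cite{SV}. Drinfeld and Kedlaya \cite{DK} use the
connection in a different way to bound gaps between generic slopes.

Section \ref{S:2} sets up Dwork's theory over the generic point of $Z$.
Section \ref{S:3} contains the combinatorics needed to state the general
inequality. The Key-Lemma is in section \ref{S:4}. In section \ref{S:5}
we prove Theorem \ref{T:main}, parts a) and c) of Theorem \ref{T:1}, and
Corollary \ref{C:1}. Section \ref{S:6} treats pencils.

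\section{Dwork theory with parameters}\label{S:2}

The constructions in this section are due to Dwork (see
\cite{Bombieri,AS}). We give the estimates in the form we need.

Let $E(x)=\exp(\sum_{j\geq0}x^{p^j}/p^j)\in\Z_p[[x]]$. Let $\gamma$ be the
zero of $\sum_jx^{p^j}/p^j$ with $\ord_p\gamma=\frac1{p-1}$ and
$E(\gamma)=\zeta_p$. Choose $\mu$ with $\mu^d=\gamma$ and put
$\cO=\Z_p[\mu]$. This ring is totally ramified over $\Z_p$ with
uniformizer $\mu$. We use the valuation $v=(p-1)\ord_p$, so that
$$
v(\gamma)=1,\qquad v(\mu)=1/d,\qquad v(p)=p-1.
$$
The valuation of a matrix is the least valuation of its entries.

Let $R$ be a $p$-adically complete $\cO$-algebra without $p$-torsion. Put
$y=\mu x$. Let $B_0$ be the $p$-adic completion of $R[y]$ and let
$B=yB_0$. Both lie in $R[1/p][[x]]$. For $b\in R^N$ put $b_d=1$,
$f_b=\sum_{m=1}^db_mx^m$, and
$$
D_b:=e^{-\gamma f_b}\circ x\frac{d}{dx}\circ e^{\gamma f_b}
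=y\frac{d}{dy}+\sum_{m=1}^{d}mb_m\mu^{d-m}y^m .
$$
It maps $B_0$ to $B$. Let $H_b:=B/D_bB_0$. Everything below commutes with
continuous base change in $R$.

\begin{lemma}\label{L:basis}
The operator $D_b$ is injective and
$B=Ry\oplus\cdots\oplus Ry^N\oplus D_bB_0$. For $1\leq m\leq N$ let
$\Omega_m(b)$ be the $N\times N$ matrix whose $i$-th column gives the
class of $\gamma x^my^i$ in the basis $y,\ldots,y^N$ of $H_b$. Then every
entry of $\Omega_m(b)$ is divisible by $\mu^{d-m}$, and
$$
\Omega_m(b)_{li}=0\ \text{ if } l>i+m,\qquad
\Omega_m(b)_{li}=\mu^{d-m}\ \text{ if } l=i+m.
$$
\end{lemma}

\begin{proof}
For $j\geq0$ the polynomial $D_by^j\in yR[y]$ has leading term
$dy^{j+d}$, and $d$ is a unit. So these polynomials and $y,\ldots,y^N$
form a basis of $yR[y]$. Completing gives the first assertion. Next,
$\gamma x^my^i=\mu^{d-m}y^{i+m}$. If $i+m\leq N$ then $y^{i+m}$ is a basis
vector. Otherwise there is no row index $l\geq i+m$.
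\end{proof}

If $b'\equiv b\bmod p$ then $\gamma f_b-\gamma f_{b'}\in pB$. As $p$ is
odd, its exponential lies in $1+pB$. Multiplication by this exponential
induces an isomorphism $H_b\to H_{b'}$, whose matrix $P(b',b)$ is
congruent to the identity modulo $p$.

Let $\psi(\sum c_jx^j)=\sum c_{pj}x^j$. Write $b^p=(b_1^p,\ldots,b_N^p)$
and
$$
\Lambda:=\diag(\mu^{p-1},\mu^{2(p-1)},\ldots,\mu^{N(p-1)}).
$$

\begin{lemma}\label{L:Frob}
Let $b,b'\in R^N$ with $b'\equiv b^p\bmod p$.

a) The operator $\alpha=e^{-\gamma f_{b'}}\circ\psi\circ e^{\gamma f_b}$
preserves $B_0$ and $B$ and induces a map $H_b\to H_{b'}$. Its matrix is
$A(b',b)=\Lambda U$ with $U\in{\rm GL}_N(R)$.

b) Let $f\in\A^N(\F_q)$ with $q=p^r$, and let $\hat a$ be the
Teichm\"uller lifting of its coefficients. Write $A(b)=A(b^p,b)$. Then
$$
L(f;T)=\det\bigl(1-TA(\hat a^{p^{r-1}})\cdots A(\hat a^p)A(\hat a)\bigr).
$$
\end{lemma}

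\begin{proof}
First take $b'=b^p$. Put $\gamma_l=\sum_{j\leq l}\gamma^{p^j}/p^j$ and
$$
G_b=\prod_{m=1}^dE(\gamma b_mx^m)\in R[[y]],\qquad
u_b=\exp\Bigl(\sum_{l\geq1}\sum_{m=1}^d\gamma_l(b_mx^m)^{p^l}\Bigr).
$$
Since $\gamma_l=-\sum_{j>l}\gamma^{p^j}/p^j$, for $l\geq1$ and $m\leq d$
we have
$$
v(\gamma_l\mu^{-mp^l})\geq p^{l+1}-(l+1)(p-1)-p^l=(p-1)(p^l-l-1)\geq p-1,
$$
and the lower bound tends to infinity with $l$. Hence $u_b\in1+pB$.
Comparing logarithms shows that $G_b(x)$ is the quotient of
$(u_be^{\gamma f_b})(x)$ by $(u_{b^p}e^{\gamma f_{b^p}})(x^p)$. Therefore
\begin{equation}\label{E:alpha}
\alpha=u_{b^p}\circ\psi\circ G_bu_b^{-1}.
\end{equation}
Now $\psi(y^{pm})=\mu^{m(p-1)}y^m$, so $\psi$ maps $R[[y]]$ into $B_0$.
Thus $\alpha$ preserves $B_0$ and $B$. It passes to the quotients because
$\alpha D_b=pD_{b'}\alpha$. By (\ref{E:alpha}),
$$
\alpha(B)\subseteq\sum_{m=1}^N\mu^{m(p-1)}Ry^m+pB.
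$$
As $\mu^{m(p-1)}$ divides $p$ for $m\leq N$, we get $A(b)=\Lambda U(b)$
with $U(b)$ integral.

In the situation of b), the composite $\beta$ of the $r$ operators is, by
(\ref{E:alpha}), conjugate under $u_{\hat a}$ to Dwork's compact operator
$\psi^r\circ\prod_{s<r}G_{\hat a^{p^s}}(x^{p^s})$. Dwork's trace formula
\cite[Section III]{Bombieri} states that
$$
(1-T)L(f;T)=\det(1-T\beta\mid B_0)/\det(1-qT\beta\mid B_0).
$$
We have $\beta D_{\hat a}=qD_{\hat a}\beta$, and $\beta$ is the identity
on $B_0/B$. So Lemma \ref{L:basis} gives b), as well as
\begin{equation}\label{E:Fred}
\det(1-T\beta\mid B)=L(f;T)\det(1-qT\beta\mid B_0).
\end{equation}

The leading coefficient of $L(f;T)$ times its complex conjugate is $q^N$.
Only one prime of $\Q(\zeta_p)$ lies over $p$, so this coefficient has
$\ord_q$ equal to $N/2$. Also $\ord_p\det\Lambda=N/2$. By b),
$\det U(\hat a)$ is a unit for every $f\in\A^N(k)$. Now let $R$ be the
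completion of $\cO[a_1,\ldots,a_N]$ and $b=(a_1,\ldots,a_N)$. The
reduction of $\det U(b)$ modulo $\mu$ is a polynomial with no zero in
$k^N$, so $\det U(b)$ is a unit. By base change this holds for all $R$
and $b$.

For general $b'$ we have $A(b',b)=P(b',b^p)A(b)$. The matrix
$\Lambda^{-1}P(b',b^p)\Lambda$ is congruent to the identity modulo $\mu$,
and a) follows.
\end{proof}

Let $\partial$ be an $\cO$-linear derivation of $R$, acting on series
coefficientwise. The operator
$$
e^{-\gamma f_b}\circ\partial\circ e^{\gamma f_b}
=\partial+\gamma\sum_{m=1}^N\partial(b_m)x^m
$$
commutes with $D_b$. On $H_b$ it acts as $\partial+\Omega_\partial(b)$,
where $\Omega_\partial(b):=\sum_m\partial(b_m)\Omega_m(b)$. Since
$\partial$ commutes with $\psi$, we obtain the deformation equation
\begin{equation}\label{E:deform}
\partial A(b',b)=A(b',b)\,\Omega_\partial(b)-\Omega_\partial(b')\,A(b',b).
\end{equation}

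From now on fix an irreducible closed subvariety $Z\subseteq\A^N$, with
function field $K$. We write $a_1,\ldots,a_N\in K$ for the coordinate
functions. Let $C$ be a Cohen ring of $K$ over $W(k)$, and let
$z_1,z_2,\ldots\in C$ lift a separating transcendence basis of $K/k$. The
derivations $\partial/\partial z_i$ extend to $C$, so every $k$-derivation
of $K$ lifts to a $W(k)$-derivation of $C$. There is a Frobenius lifting
$\sigma$ on $C$, extending that of $W(k)$, with $\sigma(z_i)=z_i^p$. For
any $W(k)$-derivation $\partial$ of $C$ we have
$\partial\circ\sigma^r=\sum_i\partial(z_i^{p^r})\,\sigma^r\circ
\partial/\partial z_i$, and hence
\begin{equation}\label{E:pr}
\partial(\sigma^rC)\subseteq p^rC.
\end{equation}

Take $R=C\otimes_{\Z_p}\cO$, a discrete valuation ring with uniformizer
$\mu$. Extend $\sigma$ and the derivations $\cO$-linearly. Then $\sigma$
preserves $v$, and $v(\partial c)\geq v(c)$ for all $c\in R$. Fix a
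lifting $b\in C^N$ of $(a_1,\ldots,a_N)$ and put
$$
F:=A(\sigma b,b),\qquad F_r:=\sigma^{r-1}(F)\cdots\sigma(F)F.
$$

\begin{proposition}\label{P:generic}
The function $f\mapsto\NP(f)$ on $\A^N(k)$ takes finitely many values,
and the set where it lies on or above a given polygon is closed. Moreover
$$
(p-1)\GNP(Z)(n)=\lim_{r\to\infty}\frac1r\,v(\wedge^nF_r).
$$
\end{proposition}

\begin{proof}
We use two results from \cite{Katz:F}. The Newton polygon of an
$F$-crystal over a perfect field is the limit of the Hodge polygons of
its $r$-th iterates divided by $r$ \cite[1.4.4]{Katz:F}. For an
$F$-crystal over an $\F_p$-algebra, the primes at which the Newton
polygon lies on or above a given polygon form a closed set
\cite[2.3.1]{Katz:F}. Both apply with coefficients in $\cO$, by
restriction of scalars.

Let $[a]$ be the Teichm\"uller lifting of the coordinates. The map
$w\mapsto\sigma(w)A([a])$ on row vectors defines an $F$-crystal over the
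perfection of $\A^N$. By Lemma \ref{L:Frob}b its Newton polygon at $f$ is
$\NP(f)$. Its Newton polygons have common endpoints and have vertices in
a fixed lattice, so they are finite in number. This proves the first
assertion, and shows that $\GNP(Z)$ is the Newton polygon at the generic
point of $Z$.

Embed $C$ in the Witt ring of the perfect closure of $K$, compatibly with
$\sigma$. With $P=P([a],b)$ we have $F=\sigma(P)^{-1}A([a])P$. So the
crystal at the generic point is $w\mapsto\sigma(w)F$, and its $r$-th
iterate has matrix $F_r$.
\end{proof}

\section{Tangent degrees and hooks}\label{S:3}

A $k$-derivation $\partial$ of $K$ gives the {\em tangent polynomial}
$\sum_{m=1}^N\partial(a_m)x^m$. These polynomials form a $K$-vector space
of dimension $\dim Z$. Let
$$
S(Z)\subseteq\{1,\ldots,N\}
$$
be the set of degrees of its nonzero elements. It has exactly $\dim Z$
elements. For example, $S(Z)=S$ if $Z=\{f+\sum_{e\in S}t_ex^e\}$.

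Let $J$ be an $n$-element subset of $\{1,\ldots,N\}$. A {\em hook} of $J$
is a pair $(i,j)$ with $1\leq i<j$, $i\notin J$ and $j\in J$. Its
{\em length} is $j-i$. These are the usual hooks of the partition
attached to $J$. Their number is
$$
\delta(J):=\sum_{j\in J}j-\frac{n(n+1)}2,
$$
and $0\leq\delta(J)\leq n(N-n)\leq d^2/4$. Call $J$ an {\em $e$-core} if
it has no hook of length $e$. This means that $j\in J$ and $j>e$ imply
$j-e\in J$. For real $t>0$ define
\begin{equation}\label{E:M}
M_n(t):=\max\{\delta(J)\mid J\text{ is an $e$-core for all }
e\in S(Z)\text{ with }e>t\}.
\end{equation}
The set $\{1,\ldots,n\}$ always qualifies, so the maximum exists.

\begin{lemma}\label{L:hook}
a) If $J$ is an $e$-core and an $e'$-core, it is an $(e+e')$-core.

b) If the hooks of $J$ have at most $H$ distinct lengths, then
$\delta(J)\leq H^2$.

c) If all hooks of $J$ have length less than an integer $H$, then
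$\delta(J)\leq H^2/4$.
\end{lemma}

\begin{proof}
For a), subtract $e$ and then $e'$. For b) and c) we may assume that $J$
has a hook. Let $i_0$ be the least positive integer outside $J$ and let
$j_0=\max J$. If $(i,j)$ is a hook then so are $(i_0,j)$ and $(i,j_0)$.
In b) there are at most $H$ hooks of each of these two shapes, since
hooks of one shape have distinct lengths. In c) the interval $[i_0,j_0]$
contains at most $H$ integers. Every hook consists of one of them outside
$J$ and one inside $J$.
\end{proof}

\section{Minors of the iterated Frobenius matrix}\label{S:4}

Fix $1\leq n\leq N$. Let $W_r$ be the $n\times N$ matrix formed by the
first $n$ rows of $F_r$. It has rank $n$. For an $n$-element set $J$ let
$\Delta_J$ be the minor of $W_r$ with columns $J$. For $\tau\geq0$ put
$$
\Phi_r(\tau):=\min_J\bigl(v(\Delta_J)+\tau\,\delta(J)\bigr).
$$
This is a continuous, piecewise linear function of $\tau$. Its value at
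$0$ is the least valuation of a maximal minor of $W_r$.

\begin{lemma}\label{L:step}
We have $\Phi_{r+1}(0)=(p-1)\HP(n)+\Phi_r\bigl(\frac{p-1}d\bigr)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Frob}, $W_{r+1}=\sigma(W_r)F=\sigma(W_r)\Lambda U$ with
$U$ invertible over $R$. Multiplication by $U$ does not change the least
valuation of a maximal minor. The minor of $\sigma(W_r)\Lambda$ with
columns $J$ has valuation
$$
v(\Delta_J)+\frac{p-1}d\sum_{j\in J}j
=v(\Delta_J)+\frac{p-1}d\,\delta(J)+(p-1)\HP(n).\qedhere
$$
\end{proof}

\begin{lemma}\label{L:unique}
For all but finitely many $\tau$, a unique set $J$ attains the minimum
$\Phi_r(\tau)$.
\end{lemma}

\begin{proof}
Exclude the finitely many $\tau$ at which two sets with different values
of $\delta$ both attain the minimum. Let $J$ attain it. Multiply $W_r$ on
the left by the inverse of its block of columns $J$, and call the result
$(c_{jl})$, with rows indexed by $j\in J$. For $l\notin J$, Cramer's rule
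gives $c_{jl}=\pm\Delta_{J'}/\Delta_J$, where $J'$ is $J$ with $j$
replaced by $l$. As $\delta(J')-\delta(J)=l-j\neq0$, we get
$$
v(c_{jl})+\tau(l-j)>0 .
$$
For any $J'\neq J$, the ratio $\Delta_{J'}/\Delta_J$ is up to sign the
minor of $(c_{jl})$ with rows $J\setminus J'$ and columns $J'\setminus J$.
Expanding it gives
$v(\Delta_{J'}/\Delta_J)+\tau(\delta(J')-\delta(J))>0$.
\end{proof}

For an $n$-element set $I$, an element $i\in I$ and $1\leq l\leq N$, let
$\Delta_{I,i\to l}$ be the determinant obtained from $\Delta_I$ by
replacing column $i$ of $W_r$ with column $l$.

\begin{lemma}\label{L:ode}
For every $W(k)$-derivation $\partial$ of $C$ and every $I$,
\begin{equation}\label{E:ode}
\partial\Delta_I=\sum_{m=1}^N\sum_{i\in I}\sum_{l=1}^N
\partial(b_m)\,\Omega_m(b)_{li}\,\Delta_{I,i\to l}+\eta,
\end{equation}
where $v(\eta)\geq\Phi_r(0)+r(p-1)/d$.
\end{lemma}

\begin{proof}
We have $\sigma^s(F)=A(\sigma^{s+1}b,\sigma^sb)$. Applying
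(\ref{E:deform}) to each factor of $F_r$ gives
$$
\partial F_r=F_r\,\Omega_\partial(b)-\Omega_\partial(\sigma^rb)\,F_r .
$$
By (\ref{E:pr}) it follows that
$\partial W_r\equiv W_r\Omega_\partial(b)\bmod p^r$. Differentiating
$\Delta_I$ column by column gives (\ref{E:ode}), where $\eta$ is a
combination of $(n-1)\times(n-1)$ minors of $W_r$ with coefficients in
$p^rR$.

Let $s_1\leq\cdots\leq s_n$ be the valuations of the elementary divisors
of $W_r$. Those minors have valuation at least
$s_1+\cdots+s_{n-1}=\Phi_r(0)-s_n$. The first $n$ columns of $F_r^{-1}$
form a right inverse of $W_r$, so
$$
s_n\leq-v(F_r^{-1})\leq-r\,v(\Lambda^{-1})=r(p-1)\frac{d-1}d .
$$
Since $v(p^r)=r(p-1)$, the bound on $\eta$ follows.
\end{proof}

\begin{lemma}[Key-Lemma]\label{L:key}
Let $r\geq d^2$, $d/p<t<d$ and $\tau=\frac1t-\frac1d$. Suppose that $J$
is the unique set attaining $\Phi_r(\tau)$. Then $J$ is an $e$-core for
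every $e\in S(Z)$ with $e>t$. In particular $\delta(J)\leq M_n(t)$.
\end{lemma}

\begin{proof}
Suppose that $(j-e,j)$ is a hook of $J$ for such an $e$. Let $I$ be $J$
with $j$ replaced by $j-e$. Lift a derivation of $K$ whose tangent
polynomial has degree $e$ to a derivation $\partial$ of $C$. Then
$\partial(b_e)$ is a unit, and $p$ divides $\partial(b_m)$ for $m>e$. Put
$$
\kappa_0:=\Phi_r(\tau)-\tau\delta(I),\qquad \kappa:=\kappa_0+1-\frac et .
$$
As $e>t$ we have $\kappa<\kappa_0$. We shall show that exactly one term
of (\ref{E:ode}) has valuation $\kappa$ and that all the others have
larger valuation. This is impossible, so it proves the lemma.

On the left side,
$v(\partial\Delta_I)\geq v(\Delta_I)\geq\kappa_0>\kappa$.

For the error term, note that $0<\tau<(p-1)/d$. Hence
$$
\kappa<\Phi_r(\tau)\leq\Phi_r(0)+\frac{\tau d^2}4
<\Phi_r(0)+\frac{r(p-1)}d\leq v(\eta).
$$

Now consider a nonzero term of the triple sum. Then
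$\Delta_{I,i\to l}=\pm\Delta_{I'}$ for the $n$-element set
$I'=(I\setminus\{i\})\cup\{l\}$, and $l\leq i+m$ by Lemma \ref{L:basis}.
Therefore
\begin{equation}\label{E:term}
v(\Delta_{I'})\geq\Phi_r(\tau)-\tau\delta(I')=\kappa_0-\tau(l-i)
\geq\kappa_0-\tau m .
\end{equation}
Lemma \ref{L:basis} also gives $v(\Omega_m(b)_{li})\geq1-m/d$. So the
term has valuation at least
$$
v(\partial b_m)+\kappa_0+1-\frac mt=\kappa+v(\partial b_m)-\frac{m-e}t .
$$
If $m<e$ this exceeds $\kappa$. If $m>e$ it also exceeds $\kappa$,
because
$$
\frac{m-e}t<\frac dt-1<p-1\leq v(\partial b_m).
$$
If $m=e$ the valuation is at least $\kappa$. Equality forces equality in
(\ref{E:term}), so that $I'=J$ by uniqueness, and $(i,l)=(j-e,j)$. For
this pair $\Omega_e(b)_{li}=\mu^{d-e}$ and (\ref{E:term}) is an equality.
So this one term has valuation exactly $\kappa$.
\end{proof}

\section{Generic Newton polygons}\label{S:5}

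Recall from (\ref{E:M}) that $M_n(t)$ depends on $Z$ only through the set
$S(Z)$ of tangent degrees.

\begin{theorem}\label{T:main}
For every irreducible closed subvariety $Z\subseteq\A^N$ and every
$1\leq n\leq N$,
$$
\GNP(Z)(n)\leq\frac{n(n+1)}{2d}
+\frac1{p-1}\int_{d/p}^{d}\frac{M_n(t)}{t^2}\,dt .
$$
\end{theorem}

\begin{proof}
Let $r\geq d^2$. As $t$ decreases from $d$ to $d/p$, the number
$\tau=1/t-1/d$ increases from $0$ to $(p-1)/d$. For all but finitely many
of these $\tau$ a unique set $J$ attains $\Phi_r(\tau)$, by Lemma
\ref{L:unique}. At such a point $\Phi_r'(\tau)=\delta(J)\leq M_n(t)$, by
Lemma \ref{L:key}. Integrating and applying Lemma \ref{L:step}, we get
$$
\Phi_{r+1}(0)-\Phi_r(0)\leq(p-1)\HP(n)+\int_{d/p}^d\frac{M_n(t)}{t^2}\,dt .
$$
The maximal minors of $W_r$ are entries of $\wedge^nF_r$, so
$v(\wedge^nF_r)\leq\Phi_r(0)$. Now sum over $r$ and use Proposition
\ref{P:generic}.
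\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}a]
Exactly $c$ elements of $\{1,\ldots,N\}$ lie outside $S(Z)$. For $J$ as
in (\ref{E:M}), every hook length is at most $t$ or is one of these $c$
elements. By Lemma \ref{L:hook}b,
$M_n(t)\leq(t+c)^2\leq2t^2+2c^2$. Finally
$$
\frac1{p-1}\int_{d/p}^d\Bigl(2+\frac{2c^2}{t^2}\Bigr)dt
=\frac{2d}p+\frac{2c^2}d.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}c]
Put $Q=\lceil d^{1/h}\rceil$. Let $S$ consist of the integers less than
$d$ of the form
$$
2^s+mQ^l,\qquad s\geq0,\quad d/p<2^s<d,\quad 0\leq m<Q,\quad 0\leq l<h .
$$
Then $|S|\leq hQ\lceil\log_2p\rceil$, and $S(Z)=S$.

Let $d/p<t<d$. If $t<1$ then $1\in S$, so $M_n(t)=0$ by Lemma
\ref{L:hook}a. If $t\geq1$, choose $s$ with $t<2^s\leq2t$. Let $w$ be an
integer with $h2^s\leq w<d$. Writing $w-h2^s=\sum_{l<h}m_lQ^l$ in base
$Q$, we have $w=\sum_{l<h}(2^s+m_lQ^l)$. This is a sum of elements of $S$
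greater than $t$. By Lemma \ref{L:hook}a, all hooks of a set $J$ as in
(\ref{E:M}) have length less than $h2^s$. So $M_n(t)\leq h^2t^2$ by Lemma
\ref{L:hook}c. We also have $M_n(t)\leq d^2/4$. Hence the integral in
Theorem \ref{T:main} is at most
$$
\int_0^{d/2h}h^2\,dt+\int_{d/2h}^\infty\frac{d^2}{4t^2}\,dt=hd.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:slopes}
If $\NP(f)(n)-\HP(n)\leq\epsilon^2d/2$ for all $n$, then
$|\lambda_n-n/d|\leq\epsilon$ for all $n$.
\end{lemma}

\begin{proof}
By the symmetry of the slopes we may assume that
$\theta:=\lambda_n-n/d$ is positive. For integers $0\leq i<\theta d$ we
have $n+i<d\lambda_n\leq d$ and $\lambda_{n+i}-(n+i)/d\geq\theta-i/d$. The
sum of the left sides is therefore at least $\theta^2d/2$. This sum is a
difference of two values of $\NP(f)-\HP$, and these values lie in
$[0,\epsilon^2d/2]$. So $\theta\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
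Let $Y$ be the set of $f$ with $\NP(f)(n)-\HP(n)>\epsilon^2d/2$ for some
$n$. It is closed by Proposition \ref{P:generic}, and Lemma
\ref{L:slopes} applies outside it. Let $Z$ be a component of $Y$, of
codimension $c$. Theorem \ref{T:1}a gives
$$
\frac{\epsilon^2}2<\frac2p+\frac{2c^2}{d^2}
\leq\frac{\epsilon^2}4+\frac{2c^2}{d^2}.
$$
Hence $c>\epsilon d/\sqrt8>\epsilon d/3$.
\end{proof}

\section{Generic Newton polygon for $f(x)+ax$}\label{S:6}

For $f\in\A^N(k)$ let $Z_f$ be the line $\{f(x)+ax\}$. Put
$$
\epsilon_n:=\frac{(d-1)\,n\,(d-1-n)}{d\,(p-1)}.
$$
The following theorem is part b) of Theorem \ref{T:1}.

\begin{theorem}\label{T:pencil}
a) For every $f$ and $n$ we have $\GNP(Z_f)(n)\leq\HP(n)+\epsilon_n$.

b) If $p\equiv-1\bmod d$ and $p\geq2d-1$, then
$\GNP(Z_{x^d})(n)=\HP(n)+\epsilon_n$ for all $n$.
\end{theorem}

For $p$ large in terms of $d$, the value in b) agrees with
\cite[Theorem 6.1]{Zhu:1}; see also \cite{Yang}. To show that a) is sharp
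when $d$ is comparable to $p$, we include the lower bound in the whole
range.

\begin{lemma}\label{L:lower}
Let $p\equiv-1\bmod d$ and $p\geq2d-1$. For every $a\in k$ we have
$\NP(x^d+ax)(n)\geq\HP(n)+\epsilon_n$.
\end{lemma}

\begin{proof}
Let $a\in\F_q$ with $q=p^r$. Put $\rho(i)=d-1+(p-2d+1)i/d$, a
nondecreasing function of $i$. For $i,j\geq1$, the coefficient of
$x^{pi-j}$ in $E(\gamma x^d)E(\gamma\hat ax)$ is a sum of terms of
valuation at least $m_1+m_d$, where $m_1,m_d\geq0$ and $m_1+dm_d=pi-j$.
Then $m_1+i+j$ is a positive multiple of $d$, so $m_1\geq d-i-j$. Hence
$$
m_1+m_d=\frac{pi-j}d+\frac{d-1}d\,m_1\geq\rho(i)+i-j .
$$
The same holds for each conjugate of $\hat a$.

The coefficient of $T^n$ in $\det(1-T\beta\mid B)$ is a signed sum of
products of $r$ minors of size $n$ of these matrices. In each product the
columns of one minor are the rows of the next, cyclically. The terms
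$i-j$ therefore cancel, and the coefficient has valuation at least
$$
r\sum_{i=1}^n\rho(i)
=r\Bigl((p-1)\frac{n(n+1)}{2d}+\frac{(d-1)\,n\,(d-1-n)}d\Bigr).
$$
This bound holds for all $n\geq0$ and is convex in $n$. So the $q$-adic
Newton polygon of $\det(1-T\beta\mid B)$ lies on or above
$\HP(n)+\epsilon_n$ for $n\leq N$. By (\ref{E:Fred}) the reciprocal roots
of $L(x^d+ax;T)$ are among those of this series. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pencil}]
We have $S(Z_f)=\{1\}$. Thus $M_n(t)=0$ for $t<1$, and
$M_n(t)=n(d-1-n)$ for $t\geq1$. The integral in Theorem \ref{T:main} is
therefore at most $n(d-1-n)(1-1/d)$, which proves a). Part b) follows
from a) and Lemma \ref{L:lower}.
\end{proof}

\begin{remark}
1) Since $\epsilon_n\leq d^2/(4(p-1))$, Lemma \ref{L:slopes} shows that
the generic slopes of every pencil satisfy
$$
\Bigl|\lambda_n-\frac nd\Bigr|\leq\sqrt{\frac d{2(p-1)}} .
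$$
On the other hand, fix $m\geq2$ and let $p=md-1$ run through primes. By
Theorem \ref{T:pencil}b the distance from $\GNP(Z_{x^d})$ to $\HP$ is
asymptotic to $d/(4m)$. So the condition $d=o(p)$ cannot be weakened.

2) We have $\HP(n)+\epsilon_n<n/2$ for $0<n<N$ exactly when $p>2d-1$. In
that range no pencil $Z_f$ consists of supersingular curves. At $p=2d-1$
the bound is the line of slope $1/2$, and the pencil $x^{(p+1)/2}+ax$
attains it. The same threshold appears in Katz's study \cite{Katz:M} of
the monodromy of these pencils, where it comes from finite group theory.
\end{remark}

\end{document}
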